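\documentclass[11pt,letterpaper]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=cyan]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{Bonnet--Myers type theorems for $Q$-curvature in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$, $n\geq4$, be a complete manifold whose $Q$-curvature is at least that of the unit sphere and whose scalar curvature satisfies $R_g\geq-n(n-1)$. First, with no further assumption, we prove that either $\Ric_g=-(n-1)g$ or $R_g\geq n(n-1)$. Second, for $n\geq5$ we find the optimal constant $\Lambda_n$ such that, in the latter case, $\sup R_g<\Lambda_n$ forces $M^n$ to be compact with finite fundamental group, and we prove rigidity at this threshold. Third, we answer a question of Jiang, Li and Wang in dimension four. The conditions $Q_g>0$ and $R_g>0$ do not imply $\Ric_g\geq0$, even on $\ms^4$, but on every closed four-manifold they imply
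$\int(Q_g+\frac23|\Ric_g^-|^2)\,\ud\mu_g\leq16\pi^2/|\pi_1(M^4)|$.
\end{abstract}

\maketitle

\section{Introduction}

For a Riemannian manifold $(M^n,g)$ with scalar curvature $R_g$ and trace-free Ricci tensor $E_g$, Branson's $Q$-curvature is
\begin{equation}\label{eq:Q}
Q_g=-\frac{\Delta_gR_g}{2(n-1)}-\frac{2}{(n-2)^2}|E_g|^2+\frac{n^2-4}{8n(n-1)^2}R_g^2.
\end{equation}
All manifolds below are smooth, connected and without boundary. We write
\[
R_*:=n(n-1),\qquad Q_*:=\frac{n(n^2-4)}{8}.
\]
The pair $(R_g,Q_g)$ equals $(R_*,Q_*)$ on the unit sphere and $(-R_*,Q_*)$ on hyperbolic space.

In dimension four, lower bounds on these two functions can do much of the work of a lower bound on the Ricci tensor. Suppose that $M^4$ is closed, $R_g>0$ and $\int Q_g\,\ud\mu_g>0$. Chang, Gursky and Yang \cite{CGY} found a conformal metric of positive Ricci curvature, so $\pi_1(M^4)$ is finite. Gursky's inequality \cite{Gursky} on the universal cover then gives
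\begin{equation}\label{eq:Gursky}
\int_{M^4}Q_g\,\ud\mu_g\leq\frac{16\pi^2}{|\pi_1(M^4)|},
\end{equation}
as noted in \cite{JLW}.

For complete manifolds, an early result is that of Chang, Hang and Yang \cite{CHY} on domains in the sphere. Jiang, Li and Wang \cite{JLW} recently proved a general Bonnet--Myers type theorem: a complete four-manifold with $Q_g\geq6$ and $R_g\geq-12$ either has $\Ric_g=-3g$, or has $R_g\geq12$ and is compact. Related spectral estimates are due to Jin \cite{Jin}. Li \cite{Li} obtained a splitting theorem and a Cohn-Vossen inequality for open four-manifolds with $Q_g\geq0$ and $R_g\geq0$.

The proof in \cite{JLW} rests on a coincidence of dimension four, namely that the cylinder $\mr\times\ms^3$ has zero $Q$-curvature. Because of it, $Q_g$ bounds from below the conformal Ricci tensor of Shen and Ye \cite{ShenYe}, no matter how large $R_g$ is. For $n\geq5$ the cylinder has positive $Q$-curvature, and this bound is lost wherever $R_g$ is large. The higher-dimensional volume comparison for $Q_g$ in \cite[Theorem 5.1]{JLW2} assumes a positive Ricci lower bound. This leaves the question: {\bf what do lower bounds on $Q_g$ and $R_g$ say about a complete manifold of dimension $n\geq5$, and when do they force compactness?}

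Our first theorem shows that the dichotomy of \cite{JLW} survives, although its proof does not.

\begin{theorem}\label{thm:gap}
Let $(M^n,g)$ be complete, $n\geq4$, and suppose that
\begin{equation}\label{eq:hyp}
Q_g\geq Q_*\quad\text{and}\quad R_g\geq-R_*.
\end{equation}
Then either $\Ric_g=-(n-1)g$, or $R_g\geq R_*$ everywhere.
\end{theorem}

\begin{remark}\label{rem:width}
Nothing is assumed about the Ricci curvature, the volume growth, or the size of $R_g$ from above. Thus \eqref{eq:hyp}, together with $R_g<R_*$ at a single point, implies the Einstein equation on all of $M^n$.

In the second case, the width theorem of the preprint \cite{OpenAI} gives a continuous map from $M^n$ to a simplicial complex of dimension at most $n-2$ whose fibers have diameter at most $C(n)$. For $n\geq9$ the dimension $n-2$ cannot be lowered, because $\mr^{n-2}\times\ms^2$ satisfies \eqref{eq:hyp} after scaling.
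\end{remark}

The source of noncompactness is large scalar curvature, and we can say exactly how large. For $n\geq5$, set
\begin{equation}\label{eq:Lambda}
\Lambda_n:=(n-1)(n-2)\sqrt{\frac{n^2-4}{n(n-4)}}>R_*.
\end{equation}
This is the scalar curvature of $\mr\times\ms^{n-1}$ when it is scaled to have $Q_g=Q_*$. Formally $\Lambda_4=\infty$, in agreement with \cite{JLW}.

\begin{theorem}\label{thm:BM}
Let $(M^n,g)$ be complete, $n\geq5$, with $Q_g\geq Q_*$ and $R_g>-R_*$.
\begin{enumerate}
\item If $M^n$ is noncompact, then $\limsup_{x\to\infty}R_g(x)\geq\Lambda_n$.
\item If $R_g\leq\Lambda$ for a constant $\Lambda<\Lambda_n$, then $M^n$ is compact, $\pi_1(M^n)$ is finite, and
\begin{equation}\label{eq:diam}
\diam(M^n,g)\leq r_\Lambda:=3\pi\left(\frac{\Lambda_n^2-R_*^2}{\Lambda_n^2-\Lambda^2}\right)^{1/2}.
\end{equation}
\item Suppose that $R_g\leq\Lambda_n$, and that $M^n$ either has at least two ends or is compact with infinite fundamental group. Then $(M^n,g)$ is isometrically covered by $\mr\times N$, where $N$ is a closed Einstein manifold of scalar curvature $\Lambda_n$.
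\end{enumerate}
\end{theorem}

All the products in (3) have $Q_g=Q_*$, so $\Lambda_n$ is optimal in (1) and (2). The second theorem of \cite{JLW}, on the quotient $Q_g/R_g$, extends in the same way. Its threshold is again attained by the cylinder.

\begin{theorem}\label{thm:quotient}
Let $(M^n,g)$ be complete, $n\geq5$, with $R_g\geq0$ and $Q_g\geq(Q_*/R_*)R_g$. Then either $g$ is Ricci-flat or $R_g\geq R_*$. In the latter case, if $\sup R_g<\Lambda_n^2/R_*$, then $M^n$ is compact and $\pi_1(M^n)$ is finite.
\end{theorem}

One may wonder whether results of this kind conceal a pointwise Ricci bound. For metrics conformal to the round $\ms^4$ they do: nonnegativity of $Q_g$ and $R_g$ implies that of the Ricci curvature \cite{LWX}, and even of the sectional curvature \cite{LX}. Jiang, Li and Wang \cite[Section 6]{JLW} asked whether $Q_g>0$ and $R_g>0$ imply $\Ric_g>0$ on every closed four-manifold. The answer is no, but the failure is controlled in $L^2$ by the deficit in \eqref{eq:Gursky}. Below, $\Ric_g^-$ is the negative part of the Ricci tensor and $W_g$ is the Weyl tensor.

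\begin{theorem}\label{thm:Ricci}
\leavevmode
\begin{enumerate}
\item Let $(M^4,g)$ be closed, with $R_g>0$, $Q_g\geq0$ and $Q_g\not\equiv0$. Then
\begin{equation}\label{eq:L2}
\int_{M^4}\left(Q_g+\frac23|\Ric_g^-|^2\right)\ud\mu_g\leq\frac{16\pi^2}{|\pi_1(M^4)|}.
\end{equation}
In particular, $\int|\Ric_g^-|^2\,\ud\mu_g\leq\frac38\int|W_g|^2\,\ud\mu_g$.
\item There are smooth metrics $g_j$ on $\ms^4$, converging uniformly to the round metric, such that $Q_{g_j}\geq6$, $R_{g_j}\geq12$, and
\[
\int_{\ms^4}|\Ric_{g_j}^-|^p\,\ud\mu_{g_j}\longrightarrow\infty\qquad\text{for every }p>2.
\]
\end{enumerate}
\end{theorem}

The main point in the proof of Theorem \ref{thm:gap} is to obtain a maximum principle at infinity without a Laplacian comparison theorem. Put $S=R_g+R_*$, and let $u$ be a potential of the operator $-\Delta_g+CS$. Testing \eqref{eq:Q} against $u$ shows that $u(S^2+|E_g|^2)$ is integrable. In an integrated Bochner formula with weight $u$, the metric therefore behaves as if $\Ric_g\geq-(n-1)g$, up to a finite error. This bounds $\int|\nabla u|^2/u$ from above by a multiple of $\int u$. The inequality for $S$ bounds it from below by a larger multiple. Both integrals must then be finite, so $u$ has no flux at infinity, and this gives the maximum principle.

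The paper is arranged as follows. Section \ref{sec:key} contains a pointwise estimate for the conformal Ricci tensor and the radius bound of Shen and Ye. Section \ref{sec:gap} carries out the argument just described. Theorems \ref{thm:gap}, \ref{thm:BM} and \ref{thm:quotient} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:Ricci} in Section \ref{sec:Ricci}. Section \ref{sec:discussion} shows that, for $n\geq8$, pinching $Q_g/R_g^2$ close to its Einstein value cannot replace the upper bound on $R_g$. It also records what is left open.

\section{Key lemmas}\label{sec:key}

We drop the subscript $g$ and the measure $\ud\mu_g$ when the metric is clear. Set
\[
a:=\frac{4(n-1)}{(n-2)^2},\qquad b:=\frac{n^2-4}{4n(n-1)}.
\]
Then \eqref{eq:Q} reads
\begin{equation}\label{eq:DeltaR}
\Delta R=b\left(R^2-R_*^2\frac{Q}{Q_*}\right)-a|E|^2.
\end{equation}
In the rest of this section $n\geq5$, and
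\[
\beta:=\frac{n(n-1)b}{a}=\frac{(n+2)(n-2)^3}{16(n-1)},\qquad
\sigma:=\frac1{2nb}=\frac{2(n-1)}{n^2-4}.
\]
Since $(n+2)(n-2)^3-16(n-1)=n^3(n-4)$ and $\beta\geq27/16$, we have
\begin{equation}\label{eq:beta}
(\beta-1)\Lambda_n^2=\beta R_*^2,\qquad
(\beta-1)(\Lambda_n^2-R_*^2)=R_*^2,\qquad
\Lambda_n\leq2R_*.
\end{equation}
For a positive function $f$, the conformal Ricci tensor of \cite{ShenYe} is
\[
\Ric^{f,\sigma}:=\Ric-\sigma\frac{\Delta f}{f}\,g.
\]
The next lemma is modeled on \cite[Lemma 1.2]{CGY} and \cite[Lemma 2.1]{JLW}. The weight is now tuned to an upper bound $\Lambda$ for the scalar curvature.

\begin{lemma}\label{lem:weight}
Let $\Lambda$ be a constant and put $f:=\beta R-(\beta-1)\Lambda$. At every point where $f>0$, and for every unit vector $v$,
\begin{equation}\label{eq:weight}
2nf\,\Ric^{f,\sigma}(v,v)\geq\beta R_*^2\frac{Q}{Q_*}-(\beta-1)R^2-(R-f)^2.
\end{equation}
At a point where $Q\geq Q_*$ and $R_*\leq R\leq\Lambda\leq\Lambda_n$, one has $0<f\leq\Lambda$ and
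\begin{equation}\label{eq:weight2}
\Ric^{f,\sigma}\geq\frac{\beta-1}{2nf}\Big(\Lambda_n^2-\Lambda^2+(\Lambda-R)(\Lambda+f)\Big)g.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\Ric(v,v)$. Since $E$ is trace-free,
\[
|E|^2\geq\frac{n}{n-1}E(v,v)^2=\frac{(R-n\lambda)^2}{n(n-1)}.
\]
Multiply \eqref{eq:DeltaR} by $-\beta/b$ and use $(R-n\lambda)^2\geq2f(R-n\lambda)-f^2$. This gives
\[
-\frac{\Delta f}{b}\geq2f(R-n\lambda)-f^2-\beta R^2+\beta R_*^2\frac{Q}{Q_*},
\]
which is \eqref{eq:weight}.

Under the further assumptions, \eqref{eq:beta} yields
\[
\Lambda\geq f\geq\beta R_*-(\beta-1)\Lambda_n=\beta R_*\left(1-\frac{R_*}{\Lambda_n}\right)>0.
\]
As $R-f=(\beta-1)(\Lambda-R)$, the right side of \eqref{eq:weight} is at least
\[
(\beta-1)\big(\Lambda_n^2-R^2-(\Lambda-R)(R-f)\big).
\]
Writing $\Lambda_n^2-R^2=\Lambda_n^2-\Lambda^2+(\Lambda-R)(\Lambda+R)$ gives \eqref{eq:weight2}.
\end{proof}

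We use the theorem of Shen and Ye in a local form.

\begin{lemma}\label{lem:SY}
Let $(M^n,g)$ be complete. Suppose that a smooth function $f$ satisfies $f>0$ and $\Ric^{f,\sigma}\geq Kg$ on the closed ball $\overline B(x,r)$, where $K>0$ is a constant. If $r>\pi\sqrt{2(n-1)/K}$, then $M^n=B(x,r)$.
\end{lemma}

\begin{proof}
Suppose not, so that $\Sigma=\{d(x,\cdot)=r\}$ is nonempty. Change $f$ outside the closed ball so that it is positive everywhere and constant outside a compact set. Then $f^{2\sigma}g$ is complete. Take a shortest $f^{2\sigma}g$-geodesic $\gamma$ from $x$ to $\Sigma$, and parametrize it by $g$-arc length on $[0,\ell]$. It stays in $\overline B(x,r)$, and $\ell\geq r$.

Put $z=\sigma\log f\circ\gamma$. The second variation inequality \cite[Lemma 1]{ShenYe} (see also \cite[Lemma 2.2]{JLW}) implies that, for smooth $\phi$ vanishing at the endpoints,
\begin{multline*}
\int_0^\ell\phi^2\Ric^{f,\sigma}(\dot\gamma,\dot\gamma)\,\ud s\\
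\leq\int_0^\ell\left((n-1)\phi'^2-(n-3)\phi\phi'z'-\Big(\frac1\sigma-\frac{n-1}4\Big)\phi^2z'^2\right)\ud s.
\end{multline*}
Here
\begin{equation}\label{eq:sigma}
\frac4\sigma-(n-1)=\frac{n^2+2n-9}{n-1}\geq\frac{(n-3)^2}{n-1}>0.
\end{equation}
By Young's inequality, $K\int\phi^2\leq2(n-1)\int\phi'^2$. The choice $\phi=\sin(\pi s/\ell)$ gives $\ell\leq\pi\sqrt{2(n-1)/K}$, a contradiction.
\end{proof}

\section{Flux at infinity and the gap phenomenon}\label{sec:gap}

The goal of this section is the following statement.

\begin{prop}\label{prop:gap}
Let $(M^n,g)$ be complete. Let $S>0$ be smooth, let $h\geq0$ be continuous, and suppose that
\begin{equation}\label{eq:system}
\Delta S\leq-cS+bS^2-ah^2,\qquad\Ric\geq-(\kappa+h)g,
\end{equation}
where $a,b,c>0$ and $\kappa\geq0$ are constants with $n\kappa<4c$. Then $S\geq c/b$.
\end{prop}

Several of the ideas used here have earlier counterparts. Proving a conservation law by integrating a gradient against cutoff functions goes back to Gaffney \cite{Gaffney} and Bakry \cite{Bakry}. The link between conservation and a maximum principle at infinity is due to Pigola, Rigoli and Setti \cite{PRS}. The condition $n\kappa<4c$ plays the role of Cheng's eigenvalue comparison \cite{Cheng}. In dimension four, Li \cite{Li} estimated curvature integrals weighted by the square of a Green function.

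If $M^n$ is compact, the proposition follows by evaluating \eqref{eq:system} at a minimum of $S$. So assume that $M^n$ is noncompact. Set
\[
H:=-\Delta+2bS,
\]
and fix $\phi\in C_c^\infty(M^n)$ with $\phi\geq0$ and $\phi\not\equiv0$. Let $\Omega_j$ be an exhaustion by smooth bounded domains containing the support of $\phi$, and solve
\[
Hu_j=\phi\quad\text{in }\Omega_j,\qquad u_j=0\quad\text{on }\partial\Omega_j.
\]
The maximum principle gives $0<u_j\leq u_{j+1}\leq\max(\phi/2bS)$ in $\Omega_j$. Hence $u_j$ converges locally smoothly to a bounded positive solution of $Hu=\phi$.

Completeness enters only through the existence of compactly supported Lipschitz functions $\eta_k$ with
\begin{equation}\label{eq:cutoff}
0\leq\eta_k\uparrow1,\qquad|\nabla\eta_k|\leq1/k.
\end{equation}
For $1\leq p\leq2$, write
\[
w:=\log u,\qquad z:=|\nabla w|^2,\qquad A_p:=\int_Mu^p,\qquad I_p:=\int_Mu^pz.
\]
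In this section, constants denoted by $C$ may depend on all the data, but not on $p$, $j$ or $k$.

\begin{lemma}\label{lem:apriori}
We have
\begin{equation}\label{eq:apriori}
\int_Mu\,(S+S^2+h^2)<\infty.
\end{equation}
For $1<p\leq2$, the integrals $A_p$ and $I_p$ are finite, and
\begin{equation}\label{eq:lower}
cA_p\leq\frac{p^2}4I_p+C.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:system}, $HS\geq cS+bS^2+ah^2$. The outward normal derivative of $u_j$ is nonpositive, so Green's formula gives
\[
\int_{\Omega_j}u_j\,HS=\int_{\Omega_j}S\phi+\int_{\partial\Omega_j}S\,\partial_\nu u_j\leq\int_MS\phi.
\]
Now \eqref{eq:apriori} follows by monotone convergence.

Next, multiply $-\Delta S\geq(c-bS)S$ by $\zeta^2/S$ and integrate by parts. For compactly supported $\zeta\in W^{1,2}$ this yields
\begin{equation}\label{eq:spectral}
c\int_M\zeta^2\leq\int_M|\nabla\zeta|^2+b\int_MS\zeta^2.
\end{equation}
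Test $Hu_j=\phi$ with $(u_j+\varepsilon)^{p-1}-\varepsilon^{p-1}$ and let $\varepsilon\downarrow0$. We obtain
\[
(p-1)\int_{\Omega_j}u_j^{p-2}|\nabla u_j|^2+2b\int_{\Omega_j}Su_j^p=\int_{\Omega_j}\phi\,u_j^{p-1}\leq C.
\]
Thus $u_j^{p/2}\in W_0^{1,2}(\Omega_j)$, and \eqref{eq:spectral} gives $\int u_j^p\leq C/(p-1)$. By Fatou's lemma, $A_p$ and $I_p$ are finite.

Finally, take $\zeta=\eta_ku^{p/2}$ in \eqref{eq:spectral} and let $k\to\infty$. Since $u^p\leq Cu$, the term $\int Su^p$ is bounded by \eqref{eq:apriori}. This proves \eqref{eq:lower}.
\end{proof}

The Bochner formula gives an inequality in the opposite direction.

\begin{lemma}\label{lem:Bochner}
For every $\tau>n\kappa$ there is a constant $C$ such that
\begin{equation}\label{eq:upper}
I_p\leq\tau A_p+C\qquad\text{for all }1<p\leq2.
\end{equation}
\end{lemma}

\begin{proof}
Let $q:=\Delta u/u=2bS-\phi/u$ and $y:=h+|q|$. By \eqref{eq:apriori},
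\begin{equation}\label{eq:y}
\int_Mu^py^2\leq C.
\end{equation}
Since $\Delta w=q-z$, we also have
\begin{equation}\label{eq:z}
z\leq\sqrt n\,|\nabla^2w|+y.
\end{equation}
Consider the vector field
\[
X:=u^p\left(\frac12\nabla z-(\Delta w)\nabla w-\frac p2z\nabla w\right).
\]
By \eqref{eq:z}, $|X|\leq Cu^p\sqrt z\,(|\nabla^2w|+y)$. In the divergence of $X$ the terms containing $\langle\nabla z,\nabla w\rangle$ cancel, and the Bochner formula gives
\begin{align*}
u^{-p}\Div X
&=|\nabla^2w|^2+\Ric(\nabla w,\nabla w)-(\Delta w)^2-\frac{3p}2z\Delta w-\frac{p^2}2z^2\\
&=|\nabla^2w|^2+\Ric(\nabla w,\nabla w)-q^2\\
&\qquad+\Big(2-\frac{3p}2\Big)qz+\frac{(p-1)(2-p)}2z^2\\
&\geq|\nabla^2w|^2-\kappa z-yz-y^2.
\end{align*}
Multiply by $\eta_k^2u^p$ and integrate by parts. Estimate $yz$ by \eqref{eq:z}, and apply Young's inequality to this term and to $2\eta_k|\nabla\eta_k||X|$. For each $\delta\in(0,1)$ we get
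\[
(1-\delta)\int_M\eta_k^2u^p|\nabla^2w|^2\leq\kappa I_p+C_\delta\int_Mu^py^2+C_\delta\int_M|\nabla\eta_k|^2u^pz.
\]
Since $I_p<\infty$, the last term tends to zero as $k\to\infty$.

By \eqref{eq:z}, $z^2\leq(1+\delta)n|\nabla^2w|^2+C_\delta y^2$. Fix $\delta$ so small that $n\kappa(1+\delta)\leq\tau(1-\delta)$. Then \eqref{eq:y} gives
\[
\int_Mu^pz^2\leq\tau I_p+C.
\]
As $z^2\geq2\tau z-\tau^2$, the left side is at least $2\tau I_p-\tau^2A_p$, and \eqref{eq:upper} follows.
\end{proof}

\begin{lemma}\label{lem:flux}
We have $\int_M2bSu=\int_M\phi$.
\end{lemma}

\begin{proof}
Choose $\tau$ with $n\kappa<\tau<4c$. By \eqref{eq:lower} and \eqref{eq:upper},
\[
\Big(c-\frac{p^2\tau}4\Big)A_p\leq C.
\]
So $A_p$, and with it $I_p$, stays bounded as $p\downarrow1$. By Fatou's lemma $A_1$ and $I_1$ are finite, and hence
\[
\int_M|\nabla u|\leq(A_1I_1)^{1/2}<\infty.
\]
It follows from \eqref{eq:cutoff} that
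\[
\int_M\eta_k(\phi-2bSu)=\int_M\langle\nabla\eta_k,\nabla u\rangle\longrightarrow0.
\]
Since $Su$ is integrable, this proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:gap}]
Suppose that $s_0:=\inf S<c/b$. Choose $s_1>s_0$ so close to $s_0$ that
\[
2b(s_1-s_0)\leq c-bs_1,
\]
and put $v:=s_1-S$. Then $v\leq s_1-s_0$. On the nonempty open set $\{v>0\}$,
\begin{equation}\label{eq:sub}
\Delta v\geq(c-bs_1)S\geq2bSv.
\end{equation}
We carry out the construction above with $\phi$ supported in this set.

Let $\psi_j>0$ solve $H\psi_j=0$ in $\Omega_j$ with $\psi_j=1$ on $\partial\Omega_j$. The function $v-(s_1-s_0)\psi_j$ is nonpositive on $\partial\Omega_j$. At a positive interior maximum we would have $v>0$, so its Laplacian would be positive by \eqref{eq:sub}, which is impossible. Therefore $v\leq(s_1-s_0)\psi_j$ in $\Omega_j$.

On the other hand, $1-\psi_j$ vanishes on $\partial\Omega_j$ and satisfies $H(1-\psi_j)=2bS$. Pairing with $u_j$ gives $\int\phi(1-\psi_j)=\int2bSu_j$. Consequently,
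\[
0<\int_M\phi v\leq(s_1-s_0)\left(\int_M\phi-\int_{\Omega_j}2bSu_j\right).
\]
By Lemma \ref{lem:flux} the right side tends to zero, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:gap}, \ref{thm:BM} and \ref{thm:quotient}}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm:gap}]
Let $S=R+R_*\geq0$. By \eqref{eq:DeltaR} and \eqref{eq:hyp},
\begin{equation}\label{eq:S}
\Delta S\leq-\frac{n^2-4}2S+bS^2-a|E|^2,\qquad\Ric\geq-(n-1+|E|)g.
\end{equation}
Suppose first that $S$ vanishes somewhere. As in \cite[Lemma 2.1]{GM} and \cite{JLW}, the strong maximum principle for $-\Delta+bS$ gives $S\equiv0$. Then \eqref{eq:S} gives $E\equiv0$, so $\Ric=-(n-1)g$.

Otherwise $S>0$. We apply Proposition \ref{prop:gap} with
\[
h=|E|,\qquad\kappa=n-1,\qquad c=\frac{n^2-4}2=2bR_*.
\]
The condition $n\kappa<4c$ reads $n(n-1)<2(n^2-4)$, which holds for $n\geq4$. Hence $S\geq2R_*$, that is, $R\geq R_*$.
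\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:BM}]
By Theorem \ref{thm:gap}, $R\geq R_*$. Let $R_*\leq\Lambda<\Lambda_n$, and suppose that $R\leq\Lambda$ on a ball $\overline B(x,r_\Lambda)$. On this ball, \eqref{eq:weight2} and \eqref{eq:beta} give
\[
\Ric^{f,\sigma}\geq\frac{(\beta-1)(\Lambda_n^2-\Lambda^2)}{2n\Lambda}\,g
\geq\frac{n-1}4\cdot\frac{\Lambda_n^2-\Lambda^2}{\Lambda_n^2-R_*^2}\,g.
\]
Since $3>\sqrt8$, Lemma \ref{lem:SY} shows that $M^n=B(x,r_\Lambda)$.

If $M^n$ is noncompact, every closed ball of radius $r_\Lambda$ therefore contains a point with $R>\Lambda$. This proves (1). If $R\leq\Lambda$ everywhere, we get \eqref{eq:diam} both for $M^n$ and for its universal cover. This proves (2).

For (3), take $\Lambda=\Lambda_n$ in Lemma \ref{lem:weight}. Then
\begin{equation}\label{eq:endpoint}
\Ric^{f,\sigma}\geq Fg,\qquad F:=\frac{(\beta-1)(\Lambda_n-R)(\Lambda_n+f)}{2nf}\geq0.
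\end{equation}

Suppose that $M^n$ has at least two ends. Let $\rho$ be the lowest eigenvalue of $\Ric$. The operator $-\sigma\Delta+\rho$ has the positive supersolution $f$, so it is nonnegative. Moreover $\sigma<4/(n-1)$ by \eqref{eq:sigma}. Under these conditions, the spectral splitting theorem \cite[Theorem 1.1]{APX} (see also \cite{CMMR}, and \cite{Li} for its use in dimension four) says that $M^n$ is isometric to $\mr\times N$ with $N$ closed. Now $f$ is a function on $N$. Evaluating \eqref{eq:endpoint} on the $\mr$-direction gives $-\sigma\Delta_Nf\geq Ff$, and integration over $N$ gives $F\equiv0$.

Suppose instead that $M^n$ is compact with infinite fundamental group. The operator $-\sigma\Delta+\sigma\Delta f/f$ has first eigenvalue zero. If $F\not\equiv0$, then $-\sigma\Delta+\sigma\Delta f/f+F$ has first eigenvalue $\mu>0$. By \eqref{eq:endpoint}, its positive eigenfunction $f_1$ satisfies $\Ric^{f_1,\sigma}\geq\mu g$. Lemma \ref{lem:SY} would then make the universal cover compact. So $F\equiv0$, the function $f$ is constant, and $\Ric\geq0$. The universal cover contains a line, and it splits as $\mr\times N$ by the Cheeger--Gromoll theorem.

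In both cases $R\equiv\Lambda_n$. By \eqref{eq:DeltaR} and \eqref{eq:beta},
\[
|E|^2\leq\frac ba(\Lambda_n^2-R_*^2)=\frac{\Lambda_n^2}{n(n-1)}.
\]
On the product we have $|E|^2=|E_N|^2+\Lambda_n^2/(n(n-1))$, where $E_N$ is the trace-free Ricci tensor of $N$. Thus $N$ is Einstein with scalar curvature $\Lambda_n$, and it is closed by Myers' theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:quotient}]
By \eqref{eq:DeltaR},
\[
\Delta R\leq-bR_*R+bR^2-a|E|^2,\qquad\Ric\geq-|E|g.
\]
If $R$ vanishes somewhere, then $R\equiv0$ and $E\equiv0$ as before. Otherwise Proposition \ref{prop:gap}, with $S=R$ and $\kappa=0$, gives $R\geq R_*$.

Suppose in addition that $\Lambda:=\sup R<\Lambda_n^2/R_*$. By \eqref{eq:beta}, the constant $\Theta:=\beta R_*-(\beta-1)\Lambda$ is positive. The weight of Lemma \ref{lem:weight} satisfies $\Theta\leq f\leq R$, and \eqref{eq:weight} gives
\[
2nf\,\Ric^{f,\sigma}\geq\big(\Theta R+f(R-f)\big)g\geq\Theta f\,g.
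\]
By Lemma \ref{lem:SY}, the universal cover of $M^n$ is compact.
\end{proof}

\section{Ricci curvature of four-manifolds with positive $Q_g$ and $R_g$}\label{sec:Ricci}

In this section $n=4$. The Paneitz operator $P_g$ satisfies
\begin{equation}\label{eq:Paneitz}
e^{4u}Q_{e^{2u}g}=P_gu+Q_g.
\end{equation}
Let $(M^4,g)$ be as in Theorem \ref{thm:Ricci}(1), and put $k_g:=\int Q_g>0$. Let $G_p$ be the Green function of $-6\Delta+R$ with pole $p$, and set $w_p:=\log G_p$. The standard Green function estimates give $|\nabla^iw_p|\leq Cd(p,\cdot)^{-i}$ for $i=1,2$, uniformly in $p$. The metric $G_p^2g$ is scalar-flat, so its Ricci tensor
\begin{equation}\label{eq:Bp}
B_p=\Ric_g-2\nabla^2w_p-(\Delta w_p)g-2\big(|\nabla w_p|^2g-\ud w_p\otimes\ud w_p\big)
\end{equation}
is trace-free.

We need two known results. Hang and Yang \cite[Proposition 5.1]{HY} proved the distributional identity
\begin{equation}\label{eq:HY}
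P_gw_p=16\pi^2\delta_p-Q_g-\frac12|B_p|_g^2.
\end{equation}
In particular,
\begin{equation}\label{eq:HY2}
\int_{M^4}|B_p|_g^2=2(16\pi^2-k_g)\qquad\text{for every }p.
\end{equation}
Gursky \cite{Gursky} proved that the kernel of $P_g$ consists of the constants when $R_g>0$ and $k_g\geq0$.

The next lemma says that, up to scale, $g$ is a geometric mean of the scalar-flat metrics $G_p^2g$. The operator in its proof is the four-dimensional analogue of one introduced by Hang and Yang; see \cite[Remark 1.1]{HY2}.

\begin{lemma}\label{lem:mean}
There is a function $\nu\in L^1(M^4)$ with $\nu\geq0$ and $\int\nu=1$ such that $\int w_p\,\nu(p)\,\ud\mu_g(p)$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Define a positivity preserving operator on $L^1(M^4)$ by
\[
(T\psi)(x):=\frac1{32\pi^2}\int_{M^4}|B_p|_g^2(x)\,\psi(p)\,\ud\mu_g(p).
\]
By \eqref{eq:HY2}, $\int T\psi=(1-k_g/16\pi^2)\int\psi$. Hence the series
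\[
\nu:=\frac1{16\pi^2}\sum_{j\geq0}T^jQ_g
\]
converges in $L^1$, is nonnegative, and has integral one. It satisfies $16\pi^2(\nu-T\nu)=Q_g$. Integrating \eqref{eq:HY} against $\nu$, we find
\[
P_g\int w_p\,\nu(p)\,\ud\mu_g(p)=16\pi^2\nu-Q_g-16\pi^2T\nu=0.
\]
Elliptic regularity and Gursky's theorem finish the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:Ricci}(1)]
The functions $w_p$ are bounded in $W^{2,1}\cap W^{1,2}$. So Lemma \ref{lem:mean} and Fubini's theorem give $\int\nabla^2w_p\,\nu(p)\,\ud\mu_g(p)=0$ almost everywhere. Average \eqref{eq:Bp} against $\nu$. The last bracket in \eqref{eq:Bp} is nonnegative, so
\[
\Ric_g\geq B:=\int_{M^4}B_p\,\nu(p)\,\ud\mu_g(p)\qquad\text{almost everywhere}.
\]
(On the conformally round sphere $B_p=0$, and this recovers the result of \cite{LWX} quoted in the introduction.) By monotonicity of eigenvalues, $|\Ric_g^-|\leq|B^-|$.

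The tensor $B$ is trace-free, so it has at most three positive eigenvalues, and
\[
|B^-|\leq\tr B^-=\tr B^+\leq\sqrt3\,|B^+|.
\]
Thus $|B^-|^2\leq\frac34|B|^2$. Jensen's inequality and \eqref{eq:HY2} now give
\[
\int_{M^4}|\Ric_g^-|^2\leq\frac32(16\pi^2-k_g).
\]
The universal cover $\widetilde M$ is closed by \cite{CGY}. Applying the last inequality on $\widetilde M$ proves \eqref{eq:L2}.

Finally, $\chi(\widetilde M)\geq2$. The Chern--Gauss--Bonnet formula therefore gives
\[
\frac{16\pi^2}{|\pi_1(M^4)|}-k_g\leq8\pi^2\chi(M^4)-k_g=\frac14\int_{M^4}|W_g|^2,
\]
and the second assertion follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:Ricci}(2)]
We use a perturbation that changes the Ricci tensor to first order, but changes $R$ and $Q$ only to second order.

Let $\theta_1,\theta_2,\theta_3$ be a left-invariant orthonormal coframe on the unit sphere $\ms^3=SU(2)$. Fix $\varphi\in C_c^\infty((-2,2))$ with $\varphi=1$ on $[-1,1]$. For small $\varepsilon>0$, put $\delta=\varepsilon^{3/2}$ and $L=1/\varepsilon$. On $\mr\times\ms^3$ define
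\begin{gather*}
h_\varepsilon:=\ud t^2+e^{2\varepsilon\varphi(t)}\theta_1^2+e^{-2\varepsilon\varphi(t)}\theta_2^2+\theta_3^2,\qquad g_\varepsilon:=e^{2u}h_\varepsilon,\\
u(t):=-(1-\delta)\log\cosh(t-L)-\delta\log\cosh t.
\end{gather*}
The metric $\sech^2(t-L)\,h_0$ is that of the unit $\ms^4$ without its poles, and
\begin{equation}\label{eq:factor}
\frac{e^{u}}{\sech(t-L)}=(\cosh L-\sinh L\tanh t)^{\delta}\in[e^{-\sqrt\varepsilon},e^{\sqrt\varepsilon}].
\end{equation}
This ratio is smooth on $\ms^4$, and $h_\varepsilon=h_0$ near the poles. So $g_\varepsilon$ extends to a smooth metric on $\ms^4$. After translating $t$ by $L$, it converges uniformly to the round metric as $\varepsilon\to0$.

Consider first $\hat g=e^{2u}h_0$. We have $Q_{h_0}=0$, and $u$ is a convex combination of two round conformal factors. By \eqref{eq:Paneitz} and $|u'|\leq1$,
\begin{align*}
e^{4u}Q_{\hat g}&=6(1-\delta)\sech^4(t-L)+6\delta\sech^4t,\\
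e^{2u}R_{\hat g}&=6(1-u'^2-u'')\geq6(1-\delta)\sech^2(t-L)+6\delta\sech^2t.
\end{align*}

Now keep $u$ fixed, and consider $e^{4u}Q$ and $e^{2u}R$ for the metrics $e^{2u}h_s$, $|s|\leq1$. By left invariance these are functions of $(t,s)$ alone. They are even in $s$, because an automorphism of $SU(2)$ interchanges $\theta_1^2$ and $\theta_2^2$ and preserves $\theta_3^2$. They do not depend on $s$ when $|t|\geq2$. They involve $u$ only through its first four derivatives, which are bounded independently of $\varepsilon$. Hence passing from $s=0$ to $s=\varepsilon$ changes them by $O(\varepsilon^2)$, and only on $|t|\leq2$.

Since $\varepsilon^2=o(\delta)$, this error is absorbed by the terms $6\delta\sech^4t$ and $6\delta\sech^2t$. By \eqref{eq:factor}, for small $\varepsilon$,
\begin{equation}\label{eq:QR}
Q_{g_\varepsilon}\geq6(1-\delta)e^{-4\sqrt\varepsilon},\qquad R_{g_\varepsilon}\geq6(1-\delta)e^{-2\sqrt\varepsilon}.
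\end{equation}

On $|t|\leq1$ the metric $h_\varepsilon$ is a product. Let $e_2$ be the $h_\varepsilon$-unit vector in the direction dual to $\theta_2$. The formula for the Ricci curvature of a left-invariant metric on $SU(2)$ gives
\[
\Ric_{h_\varepsilon}(e_2,e_2)=2\big(e^{-4\varepsilon}-(e^{2\varepsilon}-1)^2\big)=2-8\varepsilon+O(\varepsilon^2).
\]
On the same region $u'=1+O(\delta)$ and $u''=O(\delta)$. Therefore
\[
\Ric_{g_\varepsilon}(e_2,e_2)=\Ric_{h_\varepsilon}(e_2,e_2)-u''-2u'^2=-8\varepsilon+O(\varepsilon^{3/2}).
\]
Since $e^u$ is comparable to $e^{-L}$ there, we conclude that
\begin{equation}\label{eq:Lp}
\int_{\ms^4}|\Ric_{g_\varepsilon}^-|^p\,\ud\mu_{g_\varepsilon}\geq c_p\,\varepsilon^pe^{(2p-4)/\varepsilon}
\end{equation}
with $c_p>0$. For $p>2$ the right side tends to infinity.

By \eqref{eq:QR}, multiplying $g_\varepsilon$ by constants tending to one gives $Q\geq6$ and $R>0$. Theorem \ref{thm:gap} then gives $R\geq12$.
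\end{proof}

\begin{remark}
For the metrics $g_\varepsilon$ one has $16\pi^2-\int Q=O(\varepsilon^2)$. By \eqref{eq:Lp} with $p=2$, the linear dependence of $\int|\Ric^-|^2$ on the deficit in \eqref{eq:L2} is therefore optimal.
\end{remark}

\section{Further discussions}\label{sec:discussion}

Theorem \ref{thm:BM} excludes the cylinder by an upper bound on $R_g$. One could try to exclude it instead by a lower bound on the scale invariant ratio $Q_g/R_g^2$. Einstein metrics with $R_g\neq0$ have ratio $Q_*/R_*^2$. Integrating \eqref{eq:Q} shows that on a closed manifold with $R_g>0$, the minimum of the ratio is never larger than this. The next example shows that, for $n\geq8$, no smaller lower bound forces compactness.

\begin{example}\label{ex:necks}
Let $n\geq8$ and $0<\varepsilon<1/4$. Let $r(s)$ be the positive periodic function with
\[
r^2=\tfrac12\big(1+\sqrt{1-4\varepsilon}\,\cos2s\big),\qquad\text{so that}\qquad r'^2=1-r^2-\varepsilon r^{-2}.
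\]
Take $g=\ud s^2+r^2g_{\ms^{n-1}}$ on $\mr\times\ms^{n-1}$, and put $\xi=\varepsilon r^{-4}$. The radial and tangential sectional curvatures are $1-\xi$ and $1+\xi$. Hence
\begin{gather*}
R=R_*+(n-1)(n-4)\xi,\qquad|E|^2=\frac{4(n-1)(n-2)^2}{n}\xi^2,\\
\Delta\xi=-4\xi\Big(\xi-1+(n-6)\frac{r'^2}{r^2}\Big).
\end{gather*}
We have $2(n-4)-8(n-1)/n\geq1$ and $\xi+r'^2/r^2=r^{-2}-1$. So \eqref{eq:Q} gives
\begin{align*}
Q-\frac{Q_*}{R_*^2}R^2
&=2(n-4)\xi\Big(\xi-1+(n-6)\frac{r'^2}{r^2}\Big)-\frac{8(n-1)}n\xi^2\\
&\geq\varepsilon r^{-4}(r^{-2}-2n)\geq-(2n)^3\varepsilon.
\end{align*}
These complete metrics have $R\geq R_*$, and $\inf Q/R^2$ tends to the Einstein value as $\varepsilon\to0$. They also descend to $\ms^1\times\ms^{n-1}$.
\end{example}

Some questions are not settled here. We do not claim that the constants $3\pi$ in \eqref{eq:diam} and $2/3$ in \eqref{eq:L2} are optimal. When $\sup R_g>\Lambda_n$, the only topological information obtained above is that which follows from $R_g\geq R_*$. In particular, $\mr^{n-2}\times\ms^2$ has negative $Q$-curvature for $5\leq n\leq8$, while $\mr^{n-3}\times\ms^3$ has positive $Q$-curvature. We do not know whether the dimension $n-2$ in Remark \ref{rem:width} can be replaced by $n-3$ in this range.

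\end{document}
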